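# A SHORT PROOF OF THE OPTIMAL ERROR ASYMPTOTICS FOR POINTWISE APPROXIMATION OF SDES

Claude

*Autonomous unpublished manuscript*

Müller-Gronbach (2004) found the exact asymptotics of the smallest $L_p$-error with which the endpoint of a scalar stochastic differential equation can be recovered from sequential observations of the driving Brownian motion. We give a short proof of his theorem, for all four of his classes of methods, that uses no discretization scheme. The Malliavin derivative of the endpoint is continuously differentiable in time. Because of this, one conditional application of the Gaussian Poincaré inequality reduces the problem to weighted integration of Brownian bridges. A separate argument recovers the optimality of his implementable schemes.

**1. Introduction.** Let $X$ solve the scalar equation

$$dX(t)=a(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\qquad t\in[0,1],\tag{1}$$

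driven by a Brownian motion $W$. Suppose that $W$ can be observed at $N$ points, each chosen in the light of the earlier observations. How accurately can $X(1)$ be recovered, and which points should be used?

For the mean squared error, Clark and Cameron (1980) treated equidistant points and additive noise, and Cambanis and Hu (1996) treated points generated by a density. Müller-Gronbach (2004), cited below as [MG], solved the problem for all sequential methods and all $L_p$-errors. His answer involves the random weight

$$\mathcal Y(t)=\mathcal M(t,1)\,\mathcal G(t,X(t)),\qquad \mathcal G=\sigma a'-\dot\sigma-a\sigma'-\tfrac12\sigma^2\sigma'',\tag{2}$$

where primes and dots denote derivatives in space and time, and

$$\mathcal M(t,s)=\exp\Big(\int_t^s\big(a'-\tfrac12(\sigma')^2\big)(u,X(u))\,du+\int_t^s\sigma'(u,X(u))\,dW(u)\Big).$$

For instance, the smallest root mean squared error $e_2^{**}(N)$ attainable with $N$ observations on average satisfies

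$$\lim_{N\to\infty}N\,e_2^{**}(N)=\frac1{\sqrt{12}}\Big(E\int_0^1|\mathcal Y(t)|^{2/3}\,dt\Big)^{3/2}.$$

Most of the work in [MG] goes into one reduction: given $W$ on a coarse grid, $X(1)$ is nearly an affine function of the Brownian bridges between the grid points. This is derived from a quoted order-$3/2$ bound for the Wagner–Platen scheme and from the analysis of a truncated scheme, a correction scheme and an Euler scheme for $\mathcal M$ (Lemmas 1, 2 and 10–12 there). Hefter, Herzwurm and Müller-Gronbach (2019) build on the same technique.

We obtain the reduction directly. By Itô's formula, the Malliavin derivative of $X(1)$ is

$$D_tX(1)=\sigma(1,X(1))+\int_t^1\mathcal Y(s)\,ds.\tag{3}$$

Let $W^k$ be the piecewise linear interpolation of $W$ at the points $l/k$. Let $Z$ be any step process on this grid that is determined by $X(0)$ and $W^k$. The Gaussian Poincaré inequality, applied to the bridges only, turns (3) into

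$$\Big\|X(1)-E(X(1)\mid X(0),W^k)-\int_0^1Z\,(W-W^k)\,dt\Big\|_p\le\frac{c_p}{k}\,\Big\|\Big(\int_0^1(\mathcal Y-Z)^2dt\Big)^{1/2}\Big\|_p .$$

For a suitable $Z$ the right-hand side is $o(1/k)$, simply by continuity of $\mathcal Y$. This suffices for both the lower and the upper bounds.

The ingredients are known. Identity (3) is the scalar case of the Lie bracket computation in the probabilistic proof of Hörmander's theorem; see Nualart (2006), Section 2.3. The $L_p$-form of the Poincaré inequality is due to Maurey and Pisier; see Pisier (1986). The closest earlier argument we know is that of Neuenkirch (2008) for fractional noise and equidistant points. He combines the analogue of (3) with projection onto the first Wiener chaos, which gives a lower bound in terms of $E\mathcal Y$. Chaos expansions are also used by Neuenkirch and Parczewski (2018) for Skorohod integrals. To our knowledge, the conditional use of the Poincaré inequality in this problem is new. The steps after the reduction (conditioning on the data, Hölder's inequality, and the allocation of points) follow [MG] in condensed form. They originate in the theory of weighted integration; see Ritter (2000).

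Section 2 lists the assumptions, and Section 3 states the main result, Theorem 1. Section 4 recalls the schemes of [MG] and states their optimality as Theorem 2. The proofs are in Section 5. The Appendix is needed for Theorem 2 only. No result of [MG] is used.

**2. Assumptions.** Fix $p\in[1,\infty[$. For a function $f:[0,1]\times\mathbb R\to\mathbb R$, consider the following conditions, each with some constant $K$ and for all arguments:

(L) $\ |f(t,x)-f(t,z)|\le K|x-z|$,

(LG) $\ |f(t,x)|\le K(1+|x|)$,

(LLG) $\ |f(s,x)-f(t,x)|\le K(1+|x|)\,|s-t|$.

Together, (L) and (LLG) imply continuity and (LG). Our hypotheses are those of [MG].

(A) The functions $a,\dot a,a',a'',\sigma,\dot\sigma,\sigma',\sigma''$ exist and satisfy (L) and (LLG). Moreover, $\sigma^2a''$ and $\sigma^2\sigma''$ satisfy (LG), and $\sigma\sigma''$ satisfies (L).

(B) $X(0)$ is independent of $W$, and $E|X(0)|^{16p}<\infty$.

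For $q>0$, a random variable $\xi$ and a function $f$ on $[0,1]$, write

$$\|\xi\|_q=(E|\xi|^q)^{1/q},\qquad |f|_q=\Big(\int_0^1|f(t)|^q\,dt\Big)^{1/q}.$$

The standard estimates for Lipschitz equations give

$$\big\|\sup\nolimits_t|X(t)|\big\|_{16p}<\infty,\qquad \|X(t)-X(s)\|_{16p}\le c\,|t-s|^{1/2}.\tag{4}$$

Put $J=\mathcal M(0,\cdot)$, so that $\mathcal M(t,s)=J(s)/J(t)$. Both $J$ and $1/J$ solve linear equations with bounded coefficients, so their suprema have all moments. Since $\mathcal G$ is continuous and satisfies (LG), it follows that

$$\mathcal Y\text{ has continuous paths and }\big\|\sup\nolimits_t|\mathcal Y(t)|\big\|_{2p}<\infty.\tag{5}$$

**3. Exact rates of convergence.**

3.1. *Classes of methods.* A method observes $X(0)$ and then $W(\tau_1),W(\tau_2),\dots$. Each site $\tau_n\in\,]0,1]$, and each decision whether to stop, is a Borel function of the data seen so far. The method stops after $\nu$ observations of $W$, where $\nu<\infty$ almost surely, and returns a Borel function $\widehat X$ of the data. Its error and cost are

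$$e_p(\widehat X)=\|X(1)-\widehat X\|_p,\qquad c(\widehat X)=E\nu .$$

We consider the infimum of $e_p(\widehat X)$ subject to $c(\widehat X)\le N$ in four classes:

- $e_p^{**}(N)$ for all methods;
- $e_p^{*}(N)$ for methods with constant $\nu$;
- $e_p(N)$ for methods with constant $\nu$ and deterministic sites;
- $e_p^{\rm equi}(N)$ for methods with constant $\nu$ and sites $1/\nu,2/\nu,\dots,1$.

A method with $\nu\le N$ can be placed in the second class by repeating its last observation.

3.2. *Asymptotics of the minimal errors.* Let $\mathfrak m_p$ be the $L_p$-norm of a standard normal variable. Put

$$r=\frac p{p+1},\qquad S=|\mathcal Y|_{2/3},\qquad y(t)=\|\mathcal Y(t)\|_2 .$$

In this notation the constants of [MG] are

$$C_p^{**}=\mathfrak m_p\|S\|_r,\qquad C_p^*=\mathfrak m_p\|S\|_p,\qquad C_2=|y|_{2/3},\qquad C_p^{\rm equi}=\mathfrak m_p\big\||\mathcal Y|_2\big\|_p .$$

THEOREM 1 ([MG], Theorem 1). *Assume* (A) *and* (B). *As $N\to\infty$,*

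(i) $N\,e_p^{**}(N)\to C_p^{**}/\sqrt{12}$,

(ii) $N\,e_p^{*}(N)\to C_p^{*}/\sqrt{12}$,

(iii) $N\,e_2(N)\to C_2/\sqrt{12}$,

(iv) $N\,e_p^{\rm equi}(N)\to C_p^{\rm equi}/\sqrt{12}$.

REMARK 1. Our proof of Theorem 1 uses less than (A) and (B). It needs only that $a,a',\sigma,\dot\sigma,\sigma',\sigma''$ are continuous, that $a'$ and $\sigma'$ are bounded, that $\mathcal G$ satisfies (LG), and that $X(0)$ is independent of $W$ with a finite moment of some order greater than $2p$.

**4. Asymptotically optimal schemes.** For $k\in\mathbb N$ put

$$h=1/k,\qquad t_l=lh,\qquad I_l=\,]t_l,t_{l+1}],\qquad \Delta_l=W(t_{l+1})-W(t_l).$$

We identify a vector $(w_0,\dots,w_{k-1})$ with the step function that equals $w_l$ on $I_l$. The constructions in this section are taken from [MG].

4.1. *The allocation rule.* Given a step function $w$ and a budget $b\ge0$, the *rule $(w,b)$* uses the sites $t_1,\dots,t_k$ and a further

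$$\mu_l=\Big\lfloor b\,|w_l|^{2/3}\Big/\sum\nolimits_j|w_j|^{2/3}\Big\rfloor\tag{6}$$

sites in $I_l$, which divide $I_l$ into equal parts. If $w=0$, take $\mu_l=\lfloor b/k\rfloor$. Both $w$ and $b$ may depend on $X(0),W(t_1),\dots,W(t_k)$. At most $k+b$ sites are used.

4.2. *The schemes.* Let $L^0f=\dot f+af'+\frac12\sigma^2f''$ and $L^1f=\sigma f'$, so that $\mathcal G=L^1a-L^0\sigma$. Put

$$(f_1,\dots,f_4)=(L^1\sigma,\ L^0\sigma,\ L^1L^1\sigma,\ L^0a),$$

$$(\zeta_{1,l},\dots,\zeta_{4,l})=\big(\tfrac12(\Delta_l^2-h),\ h\Delta_l,\ \tfrac16(\Delta_l^3-3h\Delta_l),\ \tfrac12h^2\big).$$

The truncated Wagner–Platen scheme is given by $x_0=X(0)$ and

$$x_{l+1}=x_l+a(t_l,x_l)h+\sigma(t_l,x_l)\Delta_l+\sum_{i=1}^4f_i(t_l,x_l)\,\zeta_{i,l}.$$

The weight $\mathcal Y$ is estimated by the step process

$$\widehat{\mathcal Y}_l=\lambda_{l+1}\cdots\lambda_{k-1}\,\mathcal G(t_l,x_l),\qquad \lambda_l=1+a'(t_l,x_l)h+\sigma'(t_l,x_l)\Delta_l .$$

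With $\widetilde W$ the piecewise linear interpolation of $W$ at $0$ and all sites used, the output is

$$x_k+\sum_{l=0}^{k-1}\widehat{\mathcal Y}_l\int_{I_l}(\widetilde W(t)-W(t_l))\,dt.\tag{7}$$

Choose $k=k_n$ with $k_n/n\to0$ and $n/k_n^{3/2}\to0$. We denote (7) by

- $\widehat X^{**}_{p,n}$ for the rule $w=\widehat{\mathcal Y}$, $b=n|\widehat{\mathcal Y}|_{2/3}^{\,r}$;
- $\widehat X^{*}_{n}$ for the rule $w=\widehat{\mathcal Y}$, $b=n-k$;
- $\widehat X_{n}$ for the rule $w_l=y(t_l)$, $b=n-k$.

Finally, $\widehat X_n^{\rm equi}$ denotes (7) with $k=n$ and no further sites.

THEOREM 2 ([MG], Theorem 2). *Assume* (A) *and* (B). *As $n\to\infty$,*

(i) $c(\widehat X^{**}_{p,n})\,e_p(\widehat X^{**}_{p,n})\to C_p^{**}/\sqrt{12}$,

(ii) $n\,e_p(\widehat X^{*}_{n})\to C_p^{*}/\sqrt{12}$,

(iii) $n\,e_2(\widehat X_{n})\to C_2/\sqrt{12}$ *(here $p=2$)*,

(iv) $n\,e_p(\widehat X^{\rm equi}_{n})\to C_p^{\rm equi}/\sqrt{12}$.

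Thus each scheme is asymptotically optimal in its class whenever the constants are nonzero.

**5. Proofs.** Section 5.1 states three standard facts, and Section 5.2 contains the reduction to weighted integration. Theorem 1 is proved in Sections 5.3 and 5.4, and Theorem 2 in Section 5.5. Throughout, $\kappa=\mathfrak m_p/\sqrt{12}$.

5.1. *Standard facts.*

(F1) *The derivative of $X(1)$.* Write $W(v)=\int_0^1v\,dW$ for $v\in L_2[0,1]$. A *smooth variable* has the form $F=f(W(v_1),\dots,W(v_m))$, where $f$ is smooth and all its derivatives grow at most polynomially. Its derivative is the random function

$$DF=\sum_i\partial_if(W(v_1),\dots,W(v_m))\,v_i .$$

Suppose that $X(0)$ is deterministic and that $a,\sigma$ are continuously differentiable in $x$ and satisfy (L) and (LG). Then there are smooth variables $F_n$ with $\|F_n-X(1)\|_p\to0$ and $\||DF_n-DX(1)|_2\|_p\to0$, where

$$D_tX(1)=\mathcal M(t,1)\,\sigma(t,X(t)).$$

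This is Theorem 2.2.1 of Nualart (2006), with the scalar linear equation for the derivative solved explicitly. We need nothing else from Malliavin calculus.

(F2) *The Maurey–Pisier inequality.* If $\xi$ is a standard normal vector and $\varphi$ is a $C^1$-function whose gradient grows at most polynomially, then

$$\|\varphi(\xi)-E\varphi(\xi)\|_p\le\frac\pi2\,\mathfrak m_p\,\big\||\nabla\varphi(\xi)|\big\|_p .$$

We recall the proof from Pisier (1986). Take an independent copy $\tilde\xi$ and put $\xi_\theta=\xi\sin\theta+\tilde\xi\cos\theta$. By Jensen's inequality, the left-hand side is at most the $L_p$-norm of

$$\varphi(\xi)-\varphi(\tilde\xi)=\int_0^{\pi/2}\langle\nabla\varphi(\xi_\theta),\partial_\theta\xi_\theta\rangle\,d\theta .$$

The vectors $\xi_\theta$ and $\partial_\theta\xi_\theta$ are independent and standard normal, so the integrand has $L_p$-norm $\mathfrak m_p\||\nabla\varphi(\xi)|\|_p$.

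(F3) *Conditioning on sequential data.* Consider a method whose sites include $1$. The sites divide $[0,1]$ into intervals, which we call *gaps*. Given the data, $W-\widetilde W$ consists of independent Brownian bridges on the gaps. The integral of a bridge over a gap of length $\ell$ is centered normal with variance $\ell^3/12$.

The first assertion follows by induction on the number of observations. Given the first $n$ of them, the decision to stop and the next site are fixed. A new observation splits one bridge into two independent ones, or cuts a bridge off the Brownian motion beyond the rightmost site. See Yaroslavtseva (2017), Lemma 1, for the measure-theoretic details.

5.2. *Reduction to weighted integration.*

LEMMA 1. *Almost surely, $t\mapsto\mathcal M(t,1)\sigma(t,X(t))$ is continuously differentiable with derivative $-\mathcal Y$.*

PROOF. With all coefficients evaluated at $(t,X(t))$, Itô's formula gives

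$$d\sigma=(\dot\sigma+a\sigma'+\tfrac12\sigma^2\sigma'')\,dt+\sigma\sigma'\,dW,\qquad d(J^{-1})=J^{-1}\big(((\sigma')^2-a')\,dt-\sigma'\,dW\big).$$

In the product rule the $dW$-terms cancel, and the covariation cancels the term $J^{-1}\sigma(\sigma')^2dt$. What remains is $d(J^{-1}\sigma)=-J^{-1}\mathcal G\,dt$. Multiply this pathwise identity by $J(1)$. □

Let $\mathfrak B_k$ be generated by $X(0),W(t_1),\dots,W(t_k)$. A *grid weight* is a step process $Z=(Z_0,\dots,Z_{k-1})$ with $\mathfrak B_k$-measurable $Z_l\in L_p$.

LEMMA 2. *Every grid weight $Z$ satisfies*

$$\Big\|X(1)-E(X(1)\mid\mathfrak B_k)-\int_0^1Z\,(W-W^k)\,dt\Big\|_p\le\frac{\mathfrak m_p}2\,h\,\big\||\mathcal Y-Z|_2\big\|_p .$$

PROOF. We may assume that $X(0)$ is deterministic. The general case follows by conditioning on $X(0)$ and integrating the $p$th powers.

Let $\Pi$ be the orthogonal projection of $L_2[0,1]$ onto the functions with mean zero on every $I_l$. Its range contains the functions $g_l(t)=(t_l+h/2-t)\,1_{I_l}(t)$, and integration by parts gives

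$$\int_{I_l}(W-W^k)\,dt=W(g_l).$$

We claim that every smooth variable $F=f(W(v_1),\dots,W(v_m))$ satisfies

$$\Big\|F-E(F\mid\mathfrak B_k)-\sum_lZ_lW(g_l)\Big\|_p\le\frac\pi2\,\mathfrak m_p\,\Big\|\,\Big|\Pi DF-\sum_lZ_lg_l\Big|_2\Big\|_p .\tag{8}$$

Choose an orthonormal basis $(\psi_j)$ of the span of all $\Pi v_i$ and $g_l$. The vector $\xi=(W(\psi_j))_j$ is standard normal and independent of $\mathfrak B_k$. Each $W(v_i)$ is the sum of $W(v_i-\Pi v_i)$, which is $\mathfrak B_k$-measurable, and $W(\Pi v_i)$, which is linear in $\xi$.

Now fix the values of $W$ on the grid. The $Z_l$ become constants, and $F-\sum_lZ_lW(g_l)$ becomes a smooth function $\varphi(\xi)$ with mean $E(F\mid\mathfrak B_k)$. By the chain rule, $\nabla\varphi(\xi)$ is the coordinate vector of $\Pi DF-\sum_lZ_lg_l$ in the basis $(\psi_j)$. Apply (F2) and integrate its $p$th power over the grid values to obtain (8).

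By (F1), inequality (8) extends to $F=X(1)$. Put $u=\Pi DX(1)-\sum_lZ_lg_l$. On $I_l$ this function has mean zero, and by Lemma 1 its derivative is $Z_l-\mathcal Y$. Wirtinger's inequality $\int_{I_l}u^2\,dt\le(h/\pi)^2\int_{I_l}\dot u^2\,dt$ for functions of mean zero gives $|u|_2\le(h/\pi)|\mathcal Y-Z|_2$. □

For a $\mathfrak B_k$-measurable variable $U$ and a grid weight $Z$, define the *defect*

$$d(U,Z)=\Big\|X(1)-U-\int_0^1Z\,(W-W^k)\,dt\Big\|_p+\kappa h\,\big\||\mathcal Y-Z|_2\big\|_p .\tag{9}$$

LEMMA 3. *The defect $d_k$ of the pair $U=E(X(1)\mid\mathfrak B_k)$, $Z_l=E(\mathcal Y(t_l)\mid\mathfrak B_k)$ satisfies $k\,d_k\to0$.*

PROOF. By Lemma 2 it suffices to show that $\||\mathcal Y-Z|_2\|_p\to0$. Jensen's inequality gives

$$\big\||\mathcal Y-Z|_2\big\|_p^{2p}\le\int_0^1\|\mathcal Y(t)-Z(t)\|_{2p}^{2p}\,dt,\tag{10}$$

and for $t\in I_l$,

$$\|\mathcal Y(t)-Z(t)\|_{2p}\le\|\mathcal Y(t)-E(\mathcal Y(t)\mid\mathfrak B_k)\|_{2p}+\|\mathcal Y(t)-\mathcal Y(t_l)\|_{2p}.$$

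For fixed $t$ the second term tends to zero by (5). So does the first, because $E(\xi\mid\mathfrak B_k)\to\xi$ in $L_{2p}$ for every $\xi=f(X(0),W)\in L_{2p}$. Indeed, this holds for bounded continuous $f$, since then $f(X(0),W^k)\to\xi$ in $L_{2p}$, and such $f$ are dense. By (5), dominated convergence applies in (10). □

For a method whose sites include $t_1,\dots,t_k$, let $\delta(t)$ be the length of the gap containing $t$. Then $\delta\le h$, and $\int_0^1dt/\delta(t)$ is the number of gaps.

LEMMA 4. *Let $(U,Z)$ have defect $d$. Every method $\widehat X$ whose sites include $t_1,\dots,t_k$ satisfies*

$$e_p(\widehat X)\ge\kappa\,\big\||\mathcal Y\delta|_2\big\|_p-d .$$

*With the same sites, the output*

$$U+\int_0^1Z\,(\widetilde W-W^k)\,dt\tag{11}$$

*has error at most $\kappa\||Z\delta|_2\|_p+d$, and also at most $\kappa\||\mathcal Y\delta|_2\|_p+d$.*

PROOF. Write $X(1)-\widehat X=R+\Gamma+V$. Here $R$ is the variable in the first norm in (9), $\Gamma=\int_0^1Z(W-\widetilde W)\,dt$, and $V$ is (11) minus $\widehat X$.

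Given the data, $V$ is constant, and by (F3), $\Gamma$ is centered normal with variance $|Z\delta|_2^2/12$. The conditional expectation of $|\Gamma+v|^p$ is even and convex in $v$, so it is smallest at $v=0$. Hence

$$\|\Gamma+V\|_p\ge\|\Gamma\|_p=\kappa\,\big\||Z\delta|_2\big\|_p,$$

with equality for the output (11). Since $\delta\le h$, replacing $Z$ by $\mathcal Y$ on the right changes it by at most the second term in (9). The triangle inequality gives all three claims. □

In Sections 5.3 and 5.4, $(U,Z)$ is the pair from Lemma 3. For parts (i)–(iii) we take $k=k(N)\to\infty$ such that

$$k/N\to0,\qquad N\,d_k\to0.\tag{12}$$

For example, put $\eta_N=\sup_{j\ge\sqrt N}j\,d_j$ and $k=\lceil\sqrt N+N\sqrt{\eta_N}\,\rceil$. Then $\eta_N\to0$ and $Nd_k\le\sqrt{\eta_N}$.

5.3. *Proof of the lower bounds in Theorem 1(i)–(iii).* Take any method of cost at most $N$. After it stops, observe $W(t_1),\dots,W(t_k)$ as well, and keep the output unchanged. There are now at most $\nu+k$ gaps. Hölder's inequality, applied to $|f|^{2/3}=|f\delta|^{2/3}\delta^{-2/3}$, gives for every $f$

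$$|f|_{2/3}\le|f\delta|_2\int_0^1\frac{dt}{\delta(t)}\le(\nu+k)\,|f\delta|_2 .$$

(i) Take $f=\mathcal Y$. Since $1/r=1+1/p$ and $E\nu\le N$, Hölder's inequality gives $\|S\|_r\le(N+k)\||\mathcal Y\delta|_2\|_p$.

(ii) Take $f=\mathcal Y$. Since $\nu\le N$, we get $\|S\|_p\le(N+k)\||\mathcal Y\delta|_2\|_p$.

(iii) Take $f=y$. Since $\nu\le N$ and $\delta$ is deterministic, $|y|_{2/3}\le(N+k)|y\delta|_2=(N+k)\||\mathcal Y\delta|_2\|_2$.

With $C$ the constant of the respective class, Lemma 4 yields

$$e_p(\widehat X)\ge\frac{C}{\sqrt{12}\,(N+k)}-d_k ,$$

and the lower bounds follow from (12).

5.4. *Proof of the upper bounds and of Theorem 1(iv).* Under the rule $(w,b)$ we have $\delta=h/(\mu_l+1)$ on $I_l$. Thus (6) gives, with $0/0=0$,

$$|w\delta|_2=\Big(h^3\sum_l\frac{w_l^2}{(\mu_l+1)^2}\Big)^{1/2}\le\frac{|w|_{2/3}}b .\tag{13}$$

Put $T=|Z|_{2/3}$. For any $f,g\in L_2[0,1]$,

$$\Big||f|_{2/3}^{2/3}-|g|_{2/3}^{2/3}\Big|\le\int_0^1|f-g|^{2/3}dt\le|f-g|_2^{2/3}.\tag{14}$$

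Since $\||\mathcal Y-Z|_2\|_p\to0$, it follows that $T^{2/3}\to S^{2/3}$ in $L_{3p/2}$. Therefore

$$\|T\|_p\to\|S\|_p,\qquad\|T\|_r\to\|S\|_r .\tag{15}$$

Use the output (11) with the following rules, each of which has cost at most $N$.

(i) Take $w=Z$ and $b=(N-k)T^r/E(T^r)$. Since $(1-r)p=r$, (13) gives $\||Z\delta|_2\|_p\le\|T\|_r/(N-k)$.

(ii) Take $w=Z$ and $b=N-k$. Then $\nu\le N$ and $\||Z\delta|_2\|_p\le\|T\|_p/(N-k)$.

(iii) Take $w_l=\|Z_l\|_2$ and $b=N-k$. The sites are deterministic, so $\||Z\delta|_2\|_2=|w\delta|_2\le|w|_{2/3}/(N-k)$. Moreover $|w-y|_2\le\||Z-\mathcal Y|_2\|_2\to0$, so $|w|_{2/3}\to C_2$ by (14).

By Lemma 4 the error is at most $\kappa\||Z\delta|_2\|_p+d_k$. Together with (12) and (15), this proves (i)–(iii).

(iv) Let $\varepsilon_n$ be the minimal error for the sites $1/n,\dots,1$. Lemma 4 with $k=n$ and $\delta=1/n$ gives

$$\big|n\,\varepsilon_n-C_p^{\rm equi}/\sqrt{12}\big|\le n\,d_n\to0 .$$

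It remains to pass to $e_p^{\rm equi}(N)=\min_{n\le N}\varepsilon_n$. This is immediate if $C_p^{\rm equi}=0$. Otherwise each $\varepsilon_n$ is positive, because $\varepsilon_n\ge\varepsilon_{jn}>0$ for large $j$. A minimizing index $n=n(N)$ therefore tends to infinity, and $n\varepsilon_n\le Ne_p^{\rm equi}(N)\le N\varepsilon_N$.

This completes the proof of Theorem 1. □

5.5. *Proof of Theorem 2.* The output (7) is (11) for the pair

$$U=x_k+\frac h2\sum_l\widehat{\mathcal Y}_l\Delta_l,\qquad Z=\widehat{\mathcal Y}.$$

By Lemma 7 in the Appendix and (10), this pair has defect $d=O(k^{-3/2})$. Hence $nd\to0$, and (15) holds with $T=|\widehat{\mathcal Y}|_{2/3}$. Part (iv) and the upper bound in (ii) now follow from Lemma 4 as in Section 5.4.

In (i), the cost is at most $k+nE(T^r)$. By (13) the error is at most $\kappa(E\,T^r)^{1/p}/n+d$. The product of these bounds tends to $\kappa\|S\|_r$.

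In (iii), Lemma 7 gives $\|\widehat{\mathcal Y}_l\|_2\le w_l+ch^{1/2}$, so

$$\big\||\widehat{\mathcal Y}\delta|_2\big\|_2\le\frac{|w|_{2/3}}{n-k}+ch^{3/2}.$$

Here $nh^{3/2}\to0$, and $|w|_{2/3}\to C_2$ because $y$ is continuous.

The lower bounds in (i)–(iii) follow from Theorem 1. In (i), apply it with $N=\lceil c(\widehat X^{**}_{p,n})\rceil\ge k_n$. □

## APPENDIX

We prove the estimates for the schemes of Section 4.2 that were used in Section 5.5. The method is the classical combination of local error and stability; see Milstein (1995). The correction process $Q$ below comes from [MG].

Constants $c$ do not depend on $k$ or on time indices. Write $X_l=X(t_l)$ and $A_l=\int_{I_l}(W(t)-W(t_l))\,dt$. Let $\mathcal F_l$ be generated by $X(0)$ and $W$ up to time $t_l$. For $q\ge2$ and a variable $\xi$ belonging to step $l$, put

$$[\xi]_q=h^{-1/2}\|\xi\|_q+h^{-1}\|E(\xi\mid\mathcal F_l)\|_q .$$

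For $\mathcal F_l$-measurable $\xi$, independence gives

$$[\xi\zeta_{i,l}]_q\le ch^{1/2}\|\xi\|_q,\qquad[\xi A_l]_q\le ch\|\xi\|_q .\tag{16}$$

For adapted processes $\alpha,\beta$, the Burkholder inequality gives

$$\Big[\int_{I_l}\alpha\,ds+\int_{I_l}\beta\,dW\Big]_q\le c\sup_{s\in I_l}\big(\|\alpha(s)\|_q+\|\beta(s)\|_q\big).\tag{17}$$

LEMMA 5. *Let $u_j,\dots,u_k$ be adapted to $(\mathcal F_l)$, with $u_j\in L_q$ and $[u_{l+1}-u_l]_q\le c(\|u_l\|_q+\eta)$. Then $\max_l\|u_l\|_q\le c'(\|u_j\|_q+\eta)$, where $c'$ depends only on $c$ and $q$.*

PROOF. Split each increment into its conditional mean and a martingale difference. The inequalities of Burkholder, Minkowski and Cauchy–Schwarz give

$$\|u_m-u_j\|_q^2\le c\,h\sum_{l=j}^{m-1}[u_{l+1}-u_l]_q^2 .$$

The discrete Gronwall lemma gives the claim. □

By (A), each of $f_1,\dots,f_4,L^1a,\mathcal G$ satisfies (LG). Each is also a linear combination of products of at most three functions satisfying (L) and (LLG). So each of them satisfies

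$$|f(t,x)-f(s,z)|\le c\,(1+x^2+z^2)\big(|x-z|+(1+|x|)|t-s|\big).\tag{18}$$

LEMMA 6. *With all coefficients evaluated at $(t_l,X_l)$,*

$$X_{l+1}=X_l+ah+\sigma\Delta_l+\sum_if_i\zeta_{i,l}+\mathcal GA_l+\rho_l,\qquad[\rho_l]_{4p}\le ch^{3/2}.$$

PROOF. Write $f\langle u\rangle=f(u,X(u))-f(t_l,X_l)$. Apply Itô's formula to $a$ and $\sigma$ in (1). Recall that $\zeta_{1,l}$ and $\zeta_{3,l}$ are the double and triple iterated Itô integrals of $W$ over $I_l$, and that $\int_{I_l}(s-t_l)\,dW(s)=h\Delta_l-A_l$. We obtain $\rho_l=\int_{I_l}\alpha\,ds+\int_{I_l}\beta\,dW$ with

$$\begin{aligned}
\alpha(s)&=\int_{t_l}^s(L^0a)\langle u\rangle\,du,\\
\beta(s)&=(t_{l+1}-s)(L^1a)\langle s\rangle+\int_{t_l}^s(L^0\sigma)\langle u\rangle\,du+\int_{t_l}^s\theta(u)\,dW(u),\\
\theta(u)&=f_1\langle u\rangle-(\sigma f_1')(t_l,X_l)\,(W(u)-W(t_l)).
\end{aligned}$$

By (4) and (18), the three differences in $\alpha$ and $\beta$ are $O(h^{1/2})$ in $L_{4p}$.

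Next, $\theta(u)$ is the sum of three terms, each $O(h)$ in $L_{4p}$. The first is $f_1(u,X(u))-f_1(t_l,X(u))$, which is covered by (18). The second is the remainder in the first-order Taylor expansion of $f_1(t_l,\cdot)$ at $X_l$. It is at most $c|X(u)-X_l|^2$, since $f_1'=(\sigma')^2+\sigma\sigma''$ satisfies (L). The third is

$$f_1'(t_l,X_l)\Big(\int_{t_l}^ua(s,X(s))\,ds+\int_{t_l}^u\sigma\langle s\rangle\,dW(s)\Big),$$

where the first factor is bounded and the second is $O(h)$, both in $L_{16p}$.

Hence $\alpha$ and $\beta$ are $O(h^{3/2})$ in $L_{4p}$, and (17) applies. □

LEMMA 7. *We have*

$$\Big\|X(1)-x_k-\sum_l\widehat{\mathcal Y}_lA_l\Big\|_{2p}\le ch^{3/2},\qquad\sup_{t\in[t_l,t_{l+1}]}\|\mathcal Y(t)-\widehat{\mathcal Y}_l\|_{2p}\le ch^{1/2}.$$

PROOF. We apply Lemma 5 four times, bounding the increments by (16) and (17).

*Moments.* By (LG), Lemma 5 applies to $x_l$ with $q=16p$ and $\eta=1$. So $B_l=1+|X_l|+|x_l|$ is bounded in $L_{16p}$.

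*First order.* Put $v_l=X_l-x_l$ and $\bar f=f(t_l,X_l)-f(t_l,x_l)$. By Lemma 6,

$$v_{l+1}-v_l=\bar ah+\bar\sigma\Delta_l+\sum_i\bar f_i\zeta_{i,l}+\mathcal G(t_l,X_l)A_l+\rho_l .$$

By (LG) and (18), $|\bar f_i|\le c\min(B_l,B_l^2|v_l|)$. Distinguishing whether or not $h^{1/2}B_l^2\le1$, we get

$$h^{1/2}|\bar f_i|\le c\,(|v_l|+hB_l^3).$$

Thus Lemma 5 applies with $q=4p$ and $\eta=h$, and $\|v_l\|_{4p}\le ch$.

*The expansion.* Let $Q_0=0$ and $Q_{l+1}=\lambda_lQ_l+\mathcal G(t_l,x_l)A_l$, so that $Q_k=\sum_l\widehat{\mathcal Y}_lA_l$. For $u_l=v_l-Q_l$,

$$\begin{aligned}
u_{l+1}-u_l={}&(\lambda_l-1)u_l+\big(\bar a-a'(t_l,x_l)v_l\big)h+\big(\bar\sigma-\sigma'(t_l,x_l)v_l\big)\Delta_l\\
&+\sum_i\bar f_i\zeta_{i,l}+\bar{\mathcal G}A_l+\rho_l .
\end{aligned}$$

The two Taylor remainders are at most $cv_l^2$, hence $O(h^2)$ in $L_{2p}$. The variables $\bar f_i$ and $\bar{\mathcal G}$ are at most $cB_l^2|v_l|$ in absolute value, hence $O(h)$ in $L_{2p}$. Lemma 5 with $q=2p$ and $\eta=h^{3/2}$ gives the first claim.

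*The weight.* Fix $j$, and now put $u_l=\mathcal M(t_j,t_l)-\lambda_j\cdots\lambda_{l-1}$ for $l\ge j$. The linear equation for $\mathcal M(t_j,\cdot)$ gives

$$u_{l+1}-u_l=(\lambda_l-1)u_l+\int_{I_l}\alpha\,ds+\int_{I_l}\beta\,dW,$$

where $\alpha(s)=a'(s,X(s))\mathcal M(t_j,s)-a'(t_l,x_l)\mathcal M(t_j,t_l)$, and $\beta$ is defined in the same way with $\sigma'$.

In every $L_q$, the field $\mathcal M$ is bounded and $1/2$-Hölder continuous in both arguments, since this holds for $J$ and $1/J$. Also $\|X(s)-x_l\|_{4p}\le ch^{1/2}$ on $[t_l,t_{l+1}]$. So $\alpha$ and $\beta$ are $O(h^{1/2})$ in $L_{3p}$, and Lemma 5 gives $\|u_k\|_{3p}\le ch^{1/2}$.

Finally, for $t\in[t_l,t_{l+1}]$,

$$\mathcal Y(t)-\widehat{\mathcal Y}_l=\mathcal M(t,1)\big(\mathcal G(t,X(t))-\mathcal G(t_l,x_l)\big)+\big(\mathcal M(t,1)-\lambda_{l+1}\cdots\lambda_{k-1}\big)\mathcal G(t_l,x_l).$$

The first difference is $O(h^{1/2})$ in $L_{8p/3}$ by (18). The second is $O(h^{1/2})$ in $L_{3p}$, by the bound on $u_k$ with $j=l+1$ and the Hölder continuity of $\mathcal M$. The two remaining factors are bounded in $L_{16p}$, so Hölder's inequality gives the second claim. □
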